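# A short proof that quasiprojectivity is unnecessary in algebraic cobordism

Claude

*Autonomous unpublished manuscript*

**Abstract.** González and Karu proved that algebraic cobordism in characteristic zero is unchanged if its cycles and relations are not required to be quasiprojective. We give a short proof. A cobordism class on a smooth variety is determined by its pull-back to an affine Jouanolou–Thomason torsor, and on that torsor the relations to be checked hold by definition.

## 1. Introduction

Let $k$ be a field of characteristic zero. Schemes are separated and of finite type over $k$, and varieties are integral schemes. A scheme is called smooth or quasiprojective if it is so over $k$.

A *double point degeneration* is a morphism $\pi:W\to\mathbb P^1$, with $W$ smooth, such that the fibre $W_\infty$ is a smooth divisor and the fibre $W_0=A+B$ is a sum of smooth divisors meeting transversally in $D=A\cap B$. These schemes may be empty or disconnected. Put $\mathbb P_D=\mathbb P(\mathcal O_W(A)|_D\oplus\mathcal O_D)$.

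For a scheme $X$, the group $\hat\omega_*(X)$ is generated by the isomorphism classes $[Y\to X]$ of proper morphisms from smooth varieties, graded by $\dim Y$. A disconnected $Y$ stands for the sum of its components. There is one relation

$$[W_\infty\to X]-[A\to X]-[B\to X]+[\mathbb P_D\to X]=0 \tag{1}$$

for each double point degeneration $W$ and each proper morphism $W\to X$. (It is equivalent to require $W\to X\times\mathbb P^1$ to be proper.)

Requiring all $Y$ and $W$ to be quasiprojective gives the group $\omega_*(X)$ of Levine and Pandharipande. They proved that it is the algebraic cobordism group $\Omega_*(X)$ of Levine and Morel [LP, Theorem 1].

**Theorem 1** (González–Karu [GK1, Theorem 1.1]). *For every scheme $X$, the natural map $\psi:\omega_*(X)\to\hat\omega_*(X)$ is an isomorphism.*

**The previous proof.** The only earlier proof I know is that of [GK1]. It lifts $[Y\to X]$ to $\omega_*(X)$ by degenerating $Y$ to a possibly nonreduced normal crossing divisor with quasiprojective components, and taking the class of that divisor given by the formal group law. Independence of the degeneration is proved using the weak factorization theorem. Both this step and the verification of (1) use degenerations over $\mathbb P^1\times\mathbb P^1$ and a calculus of products of divisor classes developed in [GK2].

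**What is new.** The contribution of this paper is the proof in §3. We characterize the lift of $[Y\to Y]$ by its pull-backs to quasiprojective schemes that are smooth over $Y$. Independence of choices and relation (1) then follow by base change. The argument does not use weak factorization, the embedded Chow lemma of [GK1], divisor classes, their products, or two-parameter degenerations.

We keep from [GK1] the idea of combining Chow's lemma with the blow-up formula. Their induction on an auxiliary invariant becomes an induction on dimension. In §4 the same method gives their companion theorem for the Levine–Morel presentation.

The proof of Theorem 1 quotes one fact about cobordism: the injectivity half of the extended homotopy axiom for the ordinary theory $\omega_*$. To show that the work has not been moved into this citation, an optional appendix proves the consequence we need directly from first Chern classes and resolution of singularities.

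## 2. Preliminaries

**Functoriality.** Composition defines proper push-forward in both theories. Fibre product defines pull-back along smooth morphisms in $\hat\omega_*$, and along smooth quasiprojective morphisms in $\omega_*$. The latter include projective bundles and all smooth morphisms with quasiprojective source. Already on cycles, these operations are functorial, commute with $\psi$, and satisfy base change in cartesian squares.

For smooth $Y$ write $1_Y=[\mathrm{id}:Y\to Y]$. This class is defined in $\hat\omega_*(Y)$, and also in $\omega_*(Y)$ if $Y$ is quasiprojective.

**Two quoted results.**

**(H) Homotopy** ([LM, Theorem 3.6.3]; see also [LP, §1.3 and Theorems 1 and 4]). *If $Y$ is any scheme and $p:U\to Y$ is a torsor under a vector bundle, then $p^*:\omega_*(Y)\to\omega_*(U)$ is injective.* It is in fact bijective, but we do not use this.

**(CH) Chow–Hironaka** [Hi]. *Every smooth variety $Y$ admits a sequence $Y_n\to\dots\to Y_0=Y$ of blow-ups along smooth nowhere dense centres with $Y_n$ quasiprojective.*

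To obtain (CH), use Chow's lemma to find a nonzero ideal on $Y$ whose blow-up $Y'$ is quasiprojective. A principalization $Y_n$ of this ideal is projective over $Y'$.

**The blow-up formula** [LP, Lemma 15]. Let $C$ be a smooth nowhere dense closed subscheme of a smooth scheme $Y$, with normal bundle $N$, and let $\tilde Y=\mathrm{Bl}_CY$. Then $\mathrm{Bl}_{C\times0}(Y\times\mathbb P^1)$ is a double point degeneration. Its fibre over $\infty$ is $Y$, and its fibre over $0$ is $\tilde Y+P$, where $P$ is the projective completion of $N$. Relation (1) reads

$$1_Y=[\tilde Y\to Y]+[P\to Y]-[P'\to Y], \tag{2}$$

where $P'$ is a $\mathbb P^1$-bundle over the exceptional divisor of $\tilde Y$.

Formula (2) holds in $\hat\omega_*(Y)$, and also in $\omega_*(Y)$ if $Y$ is quasiprojective. Both $P$ and $P'$ are towers of projective bundles over $C$. The whole construction commutes with smooth base change on $Y$.

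## 3. Proof of Theorem 1

Let $Y$ be a smooth scheme. A *test map* to $Y$ is a smooth morphism $g:T\to Y$ with $T$ quasiprojective.

**Lemma 2.** *If $\alpha\in\omega_*(Y)$ and $g^*\alpha=0$ for every test map $g$, then $\alpha=0$.*

*Proof.* By (H), it suffices to find a vector bundle torsor $p:U\to Y$ with $U$ affine. This is the Jouanolou–Thomason trick ([J, Lemme 1.5], [We, Proposition 4.4]), which we recall.

We may assume $Y$ connected. Cover it by nonempty affine opens $V_1,\dots,V_m$. As $Y$ is smooth and separated, $Y\setminus V_i$ is a divisor, possibly empty, and hence the zero set of a section $s_i$ of a line bundle $L_i$. The map of vector bundles

$$\sigma:\bigoplus_i L_i^{-1}\to\mathcal O_Y,\qquad (t_i)\mapsto\sum_i s_it_i,$$

is surjective, so $U=\sigma^{-1}(1)$ is a torsor under $\ker\sigma$. The functions $s_it_i$ on $U$ sum to $1$. The locus $s_it_i\ne0$ is a principal open subset of the affine scheme $p^{-1}(V_i)$, so it is affine. Hence $U$ is affine [Ha, Exercise II.2.17]. ∎

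**Definition.** A *fundamental class* of a smooth scheme $Y$ is an element $e\in\omega_*(Y)$ such that

$$\psi(e)=1_Y\qquad\text{and}\qquad g^*e=1_T\ \text{ in }\omega_*(T)\ \text{ for every test map } g:T\to Y.$$

By Lemma 2 there is at most one. We denote it by $e_Y$ when it exists. The definition has three immediate consequences.

**(a)** If $Y$ is quasiprojective, then $1_Y$ is a fundamental class.

**(b)** If $e_Y$ exists and $q:P\to Y$ is a projective bundle, then $q^*e_Y$ is a fundamental class of $P$. Indeed $\psi(q^*e_Y)=q^*1_Y=1_P$, and a test map to $P$ followed by $q$ is a test map to $Y$.

**(c)** If $h:V\to Y$ is a projective morphism of smooth schemes and $e_V$ exists, then for every test map $g:T\to Y$,

$$g^*h_*e_V=[V\times_YT\to T]\quad\text{in }\omega_*(T).$$

Indeed $V\times_YT$ is projective over $T$, so $V\times_YT\to V$ is a test map. Now apply base change.

In formulas (3) and (4) below, each term is pushed forward to the indicated scheme.

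**Lemma 3.** *Every smooth scheme $Y$ has a fundamental class. It has degree $\dim Y$ if $Y$ is connected.*

*Proof.* Induct on $\dim Y$. By summing over components we may assume $Y$ connected. By (CH) and (a), it suffices to construct $e_Y$ assuming that $e_{\tilde Y}$ exists, where $\tilde Y=\mathrm{Bl}_CY$ is as in (2).

The class $e_C$ exists by induction, so $e_P$ and $e_{P'}$ exist by (b). Set

$$e=e_{\tilde Y}+e_P-e_{P'}\in\omega_{\dim Y}(Y). \tag{3}$$

Then $\psi(e)=1_Y$ by (2). For a test map $g:T\to Y$, property (c) identifies $g^*e$ with the right side of (2) for the blow-up of $T$ along $g^{-1}(C)$. Since $T$ is quasiprojective, this equals $1_T$ in $\omega_*(T)$. ∎

*Proof of Theorem 1.* On the generators of $\hat\omega_*(X)$ define

$$d[f:Y\to X]=f_*e_Y\in\omega_*(X).$$

We check that $d$ respects (1). Let $\pi:W\to\mathbb P^1$ be a double point degeneration and let $f:W\to X$ be proper. Then $d$ sends the left side of (1) to $f_*\rho$, where

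$$\rho=e_{W_\infty}-e_A-e_B+e_{\mathbb P_D}\in\omega_*(W). \tag{4}$$

Let $g:T\to W$ be a test map. Since $g$ is smooth, $\pi g:T\to\mathbb P^1$ is a double point degeneration, and its four associated schemes are the base changes of $W_\infty$, $A$, $B$ and $\mathbb P_D$. By (c), $g^*\rho$ is the left side of (1) for this degeneration and the proper morphism $\mathrm{id}:T\to T$. As $T$ is quasiprojective, this is a defining relation of $\omega_*(T)$. So $g^*\rho=0$, and Lemma 2 gives $\rho=0$.

Thus $d:\hat\omega_*(X)\to\omega_*(X)$ is well defined. We have $d\psi=\mathrm{id}$ by (a), and $\psi d=\mathrm{id}$ because $\psi(e_Y)=1_Y$. ∎

## 4. The Levine–Morel presentation

Let $\mathbb L$ be the Lazard ring and $F$ its formal group law. The $\mathbb L$-module $\hat\Omega_*(X)$ is generated by symbols $[f:Y\to X,L_1,\dots,L_r]$, where $Y$ is a smooth variety, $f$ is proper, and the $L_i$ are unordered line bundles on $Y$. The first Chern class operator $c(L)$ appends the pull-back of $L$ to a symbol. So the symbol above equals $f_*c(L_1)\cdots c(L_r)1_Y$.

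The relations are obtained by applying operators $f_*c(M_1)\cdots c(M_s)$ to the following identities.

- **(Dim)** $c(\pi^*L_1)\cdots c(\pi^*L_r)1_Y=0$, if $\pi:Y\to Z$ is a smooth morphism to a smooth variety of dimension less than $r$.
- **(Sect)** $c(\mathcal O(Z))1_Y=i_*1_Z$, if $i:Z\hookrightarrow Y$ is a smooth divisor.
- **(FGL)** $c(L\otimes M)1_Y=F(c(L),c(M))1_Y$.

Allowing only quasiprojective $Y$ and $Z$ gives $\Omega_*(X)$, which we identify with $\omega_*(X)$ by [LP, Theorem 1]. Push-forward and pull-back are defined on symbols as in §2. The Chern operators commute with pull-back and satisfy the projection formula.

**Theorem 4** ([GK1, Theorem 5.1]). *For every scheme $X$, the natural map $\phi:\Omega_*(X)\to\hat\Omega_*(X)$ is an isomorphism.*

*Proof.* *Injectivity.* As in [GK1], we define an $\mathbb L$-linear left inverse by sending a symbol to $f_*c(L_1)\cdots c(L_r)e_Y$. We must check the three identities in $\Omega_*(Y)$ with $e$ in place of $1$. By Lemma 2 we may do so after pull-back along a test map $g:T\to Y$.

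By (c), the identities (Sect) and (FGL) become the same identities for $T$, where they hold by definition. For (Dim), note that $\pi g$ is a test map to $Z$. So the pulled-back class is

$$(\pi g)^*\bigl(c(L_1)\cdots c(L_r)e_Z\bigr).$$

This vanishes because $\omega_*(Z)$ is zero in negative degrees.

*Surjectivity.* The image of $\phi$ is stable under $\mathbb L$, Chern operators, proper push-forward, and pull-back to projective bundles. So it suffices to show that it contains $1_Y$ for each smooth variety $Y$.

Induct as in Lemma 3. We may assume that the image contains $1_{\tilde Y}$ and $1_C$, and hence $1_P$. On $W=\mathrm{Bl}_{C\times0}(Y\times\mathbb P^1)$ we have $\mathcal O(W_\infty)\cong\mathcal O(\tilde Y)\otimes\mathcal O(P)$. Write $F(u,v)=u+vH(u,v)$. Applying (FGL) and (Sect) on $W$ and pushing forward to $Y$ gives

$$1_Y=[\tilde Y\to Y]+(P\to Y)_*\,H\bigl(c(\mathcal O_W(\tilde Y)|_P),\,c(\mathcal O_W(P)|_P)\bigr)1_P$$

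in $\hat\Omega_*(Y)$. The right side lies in the image of $\phi$. ∎

## Appendix. Lemma 2 without the homotopy theorem

The proofs above are complete. Here we give a second proof of Lemma 2, the only place where (H) was used.

The only cobordism input is the existence of the first Chern class operators on $\omega_*$ [LP], which [GK1] also assumes. These are commuting $\omega_*(\operatorname{Spec}k)$-linear operators of degree $-1$. They are compatible with push-forward and pull-back, and satisfy (Sect) and (FGL) on smooth quasiprojective schemes. In particular $c(\mathcal O)=0$. Power series in them are defined because $\omega_{<0}=0$.

We also use the following standard forms of Chow's lemma and resolution.

- A variety with a quasiprojective dense open $V$ has a quasiprojective blow-up that is an isomorphism over $V$ [RG, I.5.7.14].
- A variety with a divisor has a projective log resolution that is an isomorphism over the locus where the variety is smooth and the divisor has simple normal crossings [K2, Theorem 10.45].
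- A nonzero ideal on a smooth variety can be made the ideal of a simple normal crossing divisor by blowing up smooth centres over its cosupport. The centres can be chosen to have normal crossings with the successive transforms of a given smooth divisor [K1, Theorem 3.35].

The first lemma is the localization theorem [LM, Theorem 3.2.7]. Its proof adapts the argument of Levine and Morel to $\omega_*$.

**Lemma A.** *Let $Z\subset X$ be closed, with complement $U$. A class in $\omega_*(X)$ that restricts to zero on $U$ comes from $\omega_*(Z)$.*

*Proof.* Push all classes forward to $X$, and write $\equiv$ for equality modulo the image of $\omega_*(Z)$.

Let $V$ be smooth, quasiprojective and proper over $X$. Call a divisor on $V$ *negligible* if its components are smooth and lie over $Z$. Since $v$ divides $F(u,v)-u$, the identities (FGL) and (Sect) give:

$(*)$ Modulo $\equiv$, a power series in $c(L_1),\dots,c(L_r)$ applied to $1_V$ is unchanged if the $L_i$ are twisted by negligible divisors.

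Every generator $V\to U$ of $\omega_*(U)$ is the restriction of a generator $\bar V\to X$ of $\omega_*(X)$. To see this, immerse $V$ in some $\mathbb P^n$, take its closure in $\mathbb P^n\times X$, and apply Chow's lemma and resolution without changing $V$.

We show that $[V]\mapsto[\bar V]$ defines a homomorphism $\omega_*(U)\to\omega_*(X)/\operatorname{im}\omega_*(Z)$. Its composite with restriction is then the quotient map, which proves the lemma.

*Independence of the extension.* Any two extensions are dominated by a third, namely a resolution of the closure of $V$ in their fibre product over $X$. So consider a morphism $V_1\to V_2$ of extensions. It is projective and birational, hence the blow-up of a closed subscheme $S\subset V_2$. After removing the divisorial part of its ideal, $S$ lies over $Z$.

In $\mathrm{Bl}_{S\times0}(V_2\times\mathbb P^1)$, the fibre over $\infty$ is $V_2$. The fibre over $0$ is a sum $V_1+E$ of effective Cartier divisors, where $E$ is exceptional and lies over $Z$ [F, §5.1]. The total space is smooth away from $E$, and also along the smooth Cartier divisor $V_1$.

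Resolve its singularities, and then principalize the ideal of the pull-back of $E$ using centres that have normal crossings with $V_1$. The fibre over $0$ becomes $V_1'$ plus a negligible divisor, where $V_1'\to V_1$ is a sequence of blow-ups along smooth centres over $Z$. Then $[V_2]\equiv[V_1']$ by $(*)$ and (Sect), and $[V_1']\equiv[V_1]$ by (2).

*Relations.* Let $W\to U\times\mathbb P^1$ define a relation of $\omega_*(U)$. Extend it as above to $\bar W\to X\times\mathbb P^1$, with $\bar W_0+\bar W_\infty$ having simple normal crossings. We may assume that the closures $\bar A,\bar B,\bar C$ of $A,B,W_\infty$ are smooth: distinct components of any one of them meet only over $Z$, and we blow up these intersections.

The divisors $\bar W_0-\bar A-\bar B$ and $\bar W_\infty-\bar C$ are negligible. Put $\bar D=\bar A\cap\bar B$ and $L=\mathcal O(\bar A)|_{\bar D}$. Since $\mathcal O(\bar W_0)$ is trivial on $\bar D$, the bundle $\mathcal O(\bar B)|_{\bar D}$ differs from $L^{-1}$ by a negligible divisor. Write $F(u,v)=u+v+uvG(u,v)$. By $(*)$, (FGL) and (Sect),

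$$[\bar C]\equiv c(\mathcal O(\bar A+\bar B))1_{\bar W}\equiv[\bar A]+[\bar B]+G\bigl(c(L),c(L^{-1})\bigr)1_{\bar D}.$$

The last term is $-[R]$, where $R=\mathbb P(L\oplus\mathcal O)$ [LP, Lemma 9]. Indeed, deform $R$ to the normal cone of one of its two standard sections. The special fibre consists of two copies of $R$, so (FGL) and (Sect) give

$$[R]=2[R]+G\bigl(c(L),c(L^{-1})\bigr)1_{\bar D}.$$

Since $R$ restricts to $\mathbb P_D$ over $U$, relation (1) is respected. ∎

**Lemma B.** *Let $L$ be a line bundle on a scheme $X$, trivial on each of $n+1$ open sets covering $X$. Let $M=L\boxtimes\mathcal O(-1)$ on $X'=X\times\mathbb P^n$, and let $M^\times$ be the complement of its zero section. Then the pull-back $\omega_*(X)\to\omega_*(M^\times)$ is injective.*

*Proof.* Consider the operators $x=c(L)$ and $y=c(\mathcal O(1))$ on $\omega_*(X')$. By Lemma A, the Chern operator of a line bundle takes values in classes coming from the complement of any trivializing open set. Applying this $n+1$ times gives $x^{n+1}=y^{n+1}=0$.

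By (FGL), $c(M)$ is a power series in $x,y$ that vanishes at $x=y$, so it is divisible by $x-y$. Hence $\Lambda=\sum_{i=0}^nx^iy^{n-i}$ satisfies $\Lambda\,c(M)=0$.

Suppose that $\alpha\in\omega_*(X)$ pulls back to zero on $M^\times$, and let $\alpha'$ be its pull-back to $X'$. Let $q:\bar M\to X'$ be the projective completion of $M$, with sections $s_0$ and $s_\infty$. By Lemma A,

$$q^*\alpha'=s_{0*}\beta+s_{\infty*}\gamma$$

for some $\beta,\gamma\in\omega_*(X')$. The line bundle $\mathcal O(s_0(X'))$ restricts to $M$ along $s_0$ and is trivial along $s_\infty$. Applying its Chern operator and then $q_*$ gives $\alpha'=c(M)\beta$, by (Sect). So $\Lambda\alpha'=0$.

Pushing forward to $X$ and using (Sect) again, we obtain

$$\sum_{i=0}^n[\mathbb P^i]\,c(L)^i\alpha=0.$$

The operator on the left is a polynomial in $c(L)$ with constant term $1$, so it is invertible. Hence $\alpha=0$. ∎

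*Second proof of Lemma 2.* Take $V_i,L_i,s_i$ as in the first proof. Apply Lemma B successively to the pull-backs of $L_1,\dots,L_m$. This gives a smooth morphism $g:T\to Y$ with $g^*$ injective. The scheme $T$ is affine over $Y\times Q$, where $Q=\prod_i\mathbb P^{n_i}$, and $g^*L_i$ is the pull-back of $\mathcal O(1)$ from the $i$-th factor of $Q$.

Let $T'\subset T$ be the preimage of a product $Q'$ of standard affine charts. Each $g^*L_i$ is trivial on $T'$, so the $s_i$ become functions there. Their nonvanishing loci are the preimages of $V_i\times Q'$, which are affine and cover $T'$. So $T'$ is quasi-affine.

Thus $T\to Q$ is a quasi-affine morphism, so $T$ is quasiprojective and $g$ is a test map. ∎
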